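\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\cond}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ETC}{\mathrm{ETC}}
\newcommand{\QRETC}{\mathrm{QRETC}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\begin{center}
\Large Quadratic residue conics of irreducible plane quartics\\ and\\ odd theta characteristics
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tokunaga counted the even tangential conics through a smooth point of an irreducible plane quartic $Q$, and those among them which are quadratic residues mod $Q$. His answer is a table of sixty cases, obtained from the classification of Mordell--Weil lattices. We derive the whole table from two closed formulas, which come from counting the odd theta characteristics of a single curve.
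\end{abstract}

\section*{Introduction}

This article gives a short proof of the main theorem of Tokunaga \cite[Theorem 0.1]{tokunaga}. We work over $\CC$. Throughout, $Q\subset\PP^2$ is an irreducible quartic, $x$ is a smooth point of $Q$ with tangent line $l_x$, and conics are smooth. We begin by recalling the terminology of \cite{tokunaga}.

\begin{defin}
Two curves on a smooth surface are \emph{even tangential} if both are smooth at each common point and all their local intersection numbers are even. A conic $C$ is a \emph{quadratic residue mod $Q$}, written $(C/Q)=1$, if the preimage of $Q$ in the double plane branched along $C$ has two components. We write $\ETC$ for the set of conics through $x$ which are even tangential to $Q$, and $\QRETC$ for the subset on which $(C/Q)=1$.
\end{defin}

Let $\Xi_Q$ be the collection of singularity types of $Q$, and let $g$ be the geometric genus. The divisor $l_x\cdot Q-2x$ on $l_x$ has degree $2$, so there are three positions of $l_x$:
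\begin{itemize}
\item[$s$:] this divisor consists of two distinct points;
\item[$b$:] it is $2y$, where $y$ is a smooth point of $Q$, possibly $x$;
\item[$sb$:] it is $2y$, where $y$ is a double point of $Q$.
\end{itemize}

\begin{thm}[Tokunaga]\label{thm:main}
The set $\ETC$ is finite, and $(\sharp\ETC,\sharp\QRETC)$ is given by the following table. In position $sb$ the type of $y$ is indicated. The cases marked $\times$, and those not listed, do not occur. The first column gives the case numbers of \cite{tokunaga}.
\end{thm}

\begin{center}
\begin{tabular}{|c|c|c|c|c|ll|}\hline
No. & $\Xi_Q$ & $g$ & $s$ & $b$ & \multicolumn{2}{c|}{$sb$}\\ \hline
1--2 & $A_6$ & 0 & $(0,0)$ & $\times$ & $A_6$: $(0,0)$ & \\
3--4 & $E_6$ & 0 & $(0,0)$ & $(0,0)$ & & \\
5--7 & $A_5$ & 0 & $(1,1)$ & $(1,1)$ & $A_5$: $(0,0)$ & \\
8--9 & $D_5$ & 0 & $(1,1)$ & $(0,0)$ & & \\
10--11 & $D_4$ & 0 & $(3,3)$ & $(0,0)$ & & \\
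12--13 & $A_4+A_2$ & 0 & $(0,0)$ & $\times$ & $A_4$: $\times$ & $A_2$: $(0,0)$\\
14--17 & $A_4+A_1$ & 0 & $(0,0)$ & $(0,0)$ & $A_4$: $(0,0)$ & $A_1$: $(0,0)$\\
18--20 & $A_3+A_2$ & 0 & $(1,1)$ & $\times$ & $A_3$: $(1,1)$ & $A_2$: $(0,0)$\\
21--24 & $A_3+A_1$ & 0 & $(2,2)$ & $(1,1)$ & $A_3$: $(1,1)$ & $A_1$: $(0,0)$\\
25--26 & $3A_2$ & 0 & $(0,0)$ & $(0,0)$ & $A_2$: $\times$ & \\
27--29 & $2A_2+A_1$ & 0 & $(0,0)$ & $(0,0)$ & $A_2$: $(0,0)$ & $A_1$: $\times$\\
30--33 & $A_2+2A_1$ & 0 & $(1,1)$ & $(0,0)$ & $A_2$: $(0,0)$ & $A_1$: $(1,1)$\\
34--36 & $3A_1$ & 0 & $(4,4)$ & $(1,1)$ & $A_1$: $(2,2)$ & \\ \hline
37--39 & $A_4$ & 1 & $(3,0)$ & $(1,0)$ & $A_4$: $(1,0)$ & \\
40--42 & $A_3$ & 1 & $(7,1)$ & $(2,0)$ & $A_3$: $(4,1)$ & \\
43--45 & $2A_2$ & 1 & $(3,0)$ & $(3,0)$ & $A_2$: $(1,0)$ & \\
46--49 & $A_2+A_1$ & 1 & $(6,0)$ & $(3,0)$ & $A_2$: $(3,0)$ & $A_1$: $(2,0)$\\
50--52 & $2A_1$ & 1 & $(13,1)$ & $(6,0)$ & $A_1$: $(7,1)$ & \\ \hline
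53--55 & $A_2$ & 2 & $(15,0)$ & $(6,0)$ & $A_2$: $(10,0)$ & \\
56--58 & $A_1$ & 2 & $(30,0)$ & $(15,0)$ & $A_1$: $(20,0)$ & \\ \hline
59--60 & $\emptyset$ & 3 & $(63,0)$ & $(36,0)$ & & \\ \hline
\end{tabular}
\end{center}

The proof in \cite{tokunaga} turns conics into sections of a rational elliptic surface, and shows that $(C/Q)=1$ means divisibility by $2$ in the Mordell--Weil group. It then takes sixty lattices from the classification of Oguiso and Shioda \cite{oguiso-shioda} and counts their vectors of norms $2$ and $1/2$. Later work on such conics, for example \cite{bannai-tokunaga,tumenbayar}, also relies on Mordell--Weil lattices.

Our argument needs neither elliptic surfaces nor lattices, and it treats all cases at once. Define a new collection of singularity types by
\[
\Xi'=\begin{cases}
\Xi_Q+A_1 & \text{in position $s$},\\
\Xi_Q+A_2 & \text{in position $b$},\\
\Xi_Q \text{ with the type $A_k$ of $y$ replaced by $A_{k+2}$} & \text{in position $sb$}.
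\end{cases}
\]
Let $n$ be the number of $A_1$'s in $\Xi'$. Let $r$ be the sum over $\Xi'$ of the number of branches minus one. Let $\sigma$ be the product over $\Xi'$ of the numbers
\[
\sigma_p=\begin{cases}
0 & \text{for } A_1,A_5,\\
-1 & \text{for } A_2,A_3,A_4,D_4,D_5,E_6,\\
1 & \text{for } A_6,A_7,A_8.
\end{cases}
\]

\begin{thm}\label{thm:formula}
We have $(g,\sigma)\ne(0,-1)$, and
\[
\sharp\ETC=2^{g+r-1}(2^g-\sigma)-n,\qquad
\sharp\QRETC=\begin{cases}2^{r-1}-n & \text{if }\sigma=0,\\ 0 & \text{if }\sigma\ne0.\end{cases}
\]
\end{thm}

The reason is that $Q$ has a trigonal model $\Gamma$ with singularities $\Xi'$, whose odd theta characteristics correspond to the members of $\ETC$ together with the $n$ nodes of $\Gamma$.

Several ingredients have earlier sources. The curve $\Gamma$ appears in \cite{tokunaga}, as part of the branch locus of the elliptic surface. Proposition~\ref{prop:parity} is a special case of the count of theta characteristics on singular curves due to Harris \cite{harris} (see also \cite{piontkowski}); we include its proof, which rests on an idea of Mumford \cite{mumford}. For a smooth sextic on a quadric cone, the correspondence between tritangent planes and odd theta characteristics is classical (see \cite{ckrs}). Caporaso \cite{caporaso} and Pacini \cite{pacini} treat general canonical curves with nodes, cusps and tacnodes. Detecting splitting by a torsion divisor class is an idea used in \cite{shirane,abst}. What we add is Lemma~\ref{lem:key}, which needs no genericity assumption, and the resulting formulas.

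There are two sections. In \S1 we count theta characteristics and construct $\Gamma$. In \S2 we prove Theorem~\ref{thm:formula} and read off Theorem~\ref{thm:main}.

\section{Preliminaries on theta characteristics}

\subsection{Theta characteristics of singular curves}\label{sec:signs}

Let $X$ be an integral projective curve whose singularities are among $A_1,\dots,A_8$, $D_4$, $D_5$, $E_6$. Define $r$ and $\sigma$ from these singularities as above. Let $\nu:\widetilde X\to X$ be the normalization, $g$ its genus and $K$ its canonical bundle. Local rings are analytic. A \emph{theta characteristic} is a line bundle $\theta$ with $\theta^2\cong\omega_X$, taken up to isomorphism. It is odd or even according to the parity of $h^0(\theta)$. We use three textbook facts.

\begin{enumerate}
\item[(a)] The curve $\widetilde X$ has $2^{g-1}(2^g-1)$ odd and $2^{g-1}(2^g+1)$ even theta characteristics \cite{mumford}.
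\item[(b)] Let $\cond=\sum c_PP$ be the conductor divisor on $\widetilde X$, of degree $2\delta$. Then $\nu^*\omega_X=K(\cond)$, and $\nu_*\calO(-\cond)$ has colength $\delta$ in $\calO_X$. The residues of a local section of $\omega_X$ at the points over a singular point add up to zero \cite[Chapter IV]{serre}.
\item[(c)] The maximal isotropic subspaces of a nondegenerate quadratic space of dimension $2\delta>0$ have dimension $\delta$ and form two families. Two of them, $B$ and $B'$, are in the same family if and only if $\dim B/(B\cap B')$ is even. An isometry of determinant $-1$ exchanges the families \cite[Chapter 6, \S1]{griffiths-harris}.
\end{enumerate}

There are $2^{2g}$ line bundles $L$ on $\widetilde X$ with $L^2\cong K(\cond)$. Fix one, together with such an isomorphism. We say that $\theta$ \emph{lies over $L$} if $\nu^*\theta\cong L$.

At each singular point $p$, fix a generator of $\omega_{X,p}$ and choose a square root $s_p\in(\nu_*L)_p$ of it. The subsheaf of $\nu_*L$ which is generated by $s_p$ at each $p$, and equals $L$ elsewhere, is a theta characteristic over $L$. Every theta characteristic over $L$ arises in this way, because units have square roots. The element $s_p$ is unique up to one sign on each branch, and a \emph{sign change} preserves $\calO_{X,p}s_p$ only when all the signs at $p$ agree. Distinct subsheaves are not isomorphic, as the automorphisms of $L$ are scalars. Hence exactly $2^r$ theta characteristics lie over $L$, and they differ by sign changes.

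\subsection{The number of odd theta characteristics}

\begin{prop}[{cf.\ \cite{harris}}]\label{prop:parity}
If $\sigma=0$, half of the theta characteristics over each $L$ are odd. If $\sigma\neq0$, those over a given $L$ all have the same parity. In both cases $X$ has $2^{g+r-1}(2^g-\sigma)$ odd theta characteristics.
\end{prop}

\begin{proof}
By (a) we may assume that $X$ is singular. The multiplicities $m_P$ and conductor exponents $c_P$ of the branches are as follows.
\begin{center}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cc|cccccc|ccc}\hline
 & $A_1$ & $A_5$ & $A_2$ & $A_3$ & $A_4$ & $D_4$ & $D_5$ & $E_6$ & $A_6$ & $A_7$ & $A_8$\\ \hline
$m_P$ & 1,1 & 1,1 & 2 & 1,1 & 2 & 1,1,1 & 1,2 & 3 & 2 & 1,1 & 2\\
$c_P$ & 1,1 & 3,3 & 2 & 2,2 & 4 & 2,2,2 & 2,4 & 6 & 6 & 4,4 & 8\\ \hline
\end{tabular}
\end{center}

The space $W=H^0(L/L(-\cond))$ has dimension $2\delta$ and carries the nondegenerate symmetric form $\sum_P\Res_P(ss')$. The image $A$ of $H^0(L)$ in $W$ is isotropic by the residue theorem. By Serre duality and Riemann--Roch,
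\[
\dim A=h^0(L)-h^0(L(-\cond))=\chi(L)=\delta .
\]
A sheaf $M$ with $\nu_*L(-\cond)\subset M\subset\nu_*L$ defines a subspace $B_M\subset W$, and
\[
h^0(M)=\dim(A\cap B_M)+h^0(L(-\cond)).
\]
So by (c), when $B_M$ and $B_{M'}$ are maximal isotropic, $h^0(M)$ and $h^0(M')$ have the same parity exactly when these two subspaces are in the same family. By (b), $B_\theta$ is maximal isotropic for every $\theta$ over $L$.

Suppose that $\sigma=0$. Then some $c_P$ is odd. The sign change on the branch $P$ acts on $W$ as an isometry of determinant $(-1)^{c_P}=-1$. It therefore exchanges the odd and the even theta characteristics over $L$, and the total number of odd ones is $2^{2g}\cdot2^{r-1}$.

Suppose that $\sigma\neq0$. Then $\cond=2E$ for a divisor $E$. The bundle $L(-E)$ is a theta characteristic of $\widetilde X$, and $M=\nu_*L(-E)$ also gives a maximal isotropic subspace. By (c), for every $\theta$ over $L$,
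\[
h^0(\theta)-h^0(L(-E))\equiv\dim B_\theta/(B_\theta\cap B_M)=\sum_p e_p\pmod 2,
\]
where $e_p$ is the colength in $\calO_{X,p}$ of the ideal $I_p$ of functions vanishing on $E$. In the middle block of the table $m_P\ge c_P/2$, so $I_p$ is the maximal ideal and $e_p=1$. In the last block, with local equation $w^2=z^{k+1}$, we have $I_p=(w,z^2)$ and $e_p=2$. Thus
\[
(-1)^{h^0(\theta)}=\sigma\cdot(-1)^{h^0(L(-E))}.
\]
As $L$ varies, $L(-E)$ runs through the theta characteristics of $\widetilde X$. By (a), the number of odd $\theta$ is $2^r\cdot2^{g-1}(2^g-\sigma)$.
\end{proof}

\subsection{The trigonal model of $(Q,x)$}

The $\delta$-invariants of the singular points of $Q$ add up to $3-g$. The plane singularities with $\delta\le3$ are $A_k$ for $k\le6$, with $\delta=\lceil k/2\rceil$, and $D_4,D_5,E_6$, with $\delta=3$. Hence $\Xi_Q$ is one of the $21$ collections in Theorem~\ref{thm:main}.

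Choose coordinates $[U,T,V]$ with $x=[1,0,0]$ and $l_x=\{V=0\}$. Then $Q$ has an equation
\[
F(U,T,V)=U^3V+aU^2+bU+c=0,
\]
where $a,b,c$ are forms in $T,V$ of degrees $2,3,4$. Let $\pi:S\to\PP^1$ be the total space of $\calO(2)$, with coordinates $T,V,u$ of weights $1,1,2$. Putting $u=UV$ in $V^2F$ gives the curve
\[
\Gamma\subset S:\qquad \Phi=u^3+au^2+Vbu+V^2c=0.
\]
It is finite of degree $3$ over $\PP^1$, and setting $V=1$ identifies $\Gamma\setminus\{V=0\}$ with $Q\setminus l_x$. So $\Gamma$ is an integral projective curve of geometric genus $g$.

\begin{lem}\label{lem:sing}
The only singular point of $\Gamma$ on the fiber $V=0$ is $o=\{V=u=0\}$, and the singularity types of $\Gamma$ are given by $\Xi'$.
\end{lem}

\begin{proof}
Work in the chart $T=1$, and let $a_0,b_0,c_0$ be the values of $a,b,c$ at $V=0$. On the fiber $V=0$ we have $\Phi=u^2(u+a_0)$, which gives the first claim. The quadratic part of $\Phi$ at $o$ is $q(u,V)=a_0u^2+b_0uV+c_0V^2$. Since $F(U,T,0)=T^2q(U,T)$, the form $q$ is nonzero and defines $l_x\cdot Q-2x$.

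In position $s$, $q$ has distinct roots, so $o$ is a node. If $q$ defines $2x$, then $a_0=b_0=0$, and the terms $c_0V^2+u^3$ make $o$ a cusp $A_2$. If $q$ defines $2y$ with $y\ne x$, the blowing-up $u=UV$ turns the double point $(\Gamma,o)$ into the germ $(Q,y)$. So $o$ is $A_2$ if $y$ is smooth, and $A_{k+2}$ if $y$ is $A_k$.
\end{proof}

For a quadratic form $f(T,V)$, let $\Delta_f\subset S$ be the smooth curve $u=f$.

\begin{lem}\label{lem:conics}
The members of $\ETC$ are the curves $C_f:UV=f$ for which $\Delta_f$ is even tangential to $\Gamma$.
\end{lem}

\begin{proof}
Every member of $\ETC$ is tangent to $l_x$ at $x$. The smooth conics with this tangency are the $C_f$ with $f(1,0)\ne0$, and this inequality says that $o\notin\Delta_f$. Assume it. Away from $V=0$, the pairs $(Q,C_f)$ and $(\Gamma,\Delta_f)$ coincide. Each of $C_f$ and $\Delta_f$ has only one point on $V=0$, and it is not a singular point of $Q$, respectively $\Gamma$. Since $C_f\cdot Q=8$ and $\Delta_f\cdot\Gamma=6$, the intersection number at that point is even whenever all the others are.
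\end{proof}

Put $\theta_0=\pi^*\calO(1)|_\Gamma$. Since $K_S=\pi^*\calO(-4)$ and $\calO_S(\Gamma)=\pi^*\calO(6)$, adjunction gives $\omega_\Gamma=\theta_0^2$. From $\pi_*\calO_\Gamma=\calO\oplus\calO(-2)\oplus\calO(-4)$ we get
\[
H^0(\theta_0)=\langle T,V\rangle,\qquad H^0(\omega_\Gamma)=\langle u,T^2,TV,V^2\rangle .
\]
In particular, $\theta_0$ is an even theta characteristic.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}}

We apply \S1 to $X=\Gamma$, and put $L_0=\nu^*\theta_0$. Besides $\theta_0$, there are two evident kinds of theta characteristics on $\Gamma$.
\begin{itemize}
\item For $C=C_f\in\ETC$, write $\Delta_f|_\Gamma=2D$ and put $\theta_C=\calO_\Gamma(D)$. It has a section with square $u-f$.
\item For a node $p$ of $\Gamma$, let $\theta_p$ be obtained from $\theta_0$ by changing the sign on one branch at $p$. By \S\ref{sec:signs}, the $\theta_p$ lie over $L_0$ and differ from each other and from $\theta_0$.
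\end{itemize}

\begin{lem}\label{lem:key}
The odd theta characteristics of $\Gamma$ are the $\theta_C$ and the $\theta_p$, and these are pairwise distinct.
\end{lem}

\begin{proof}
We find all nonzero sections $s$ of all theta characteristics $\theta$. Write $s^2=\lambda u-f(T,V)$. The curve $\lambda u=f$ meets $\Gamma$ with even multiplicity at each point, namely twice the colength of $s$. Let $\mm_p$ denote the maximal ideal of $\calO_{S,p}$.

\medskip
\textsl{Case 1: $\lambda\neq0$.} Rescale so that $\lambda=1$. If $\Delta_f$ contained a singular point $p$ of $\Gamma$, then $s(p)=0$, and so $u-f\in\mm_p^2+(\Phi)=\mm_p^2$. This is impossible, because $\Delta_f$ is smooth. By Lemma~\ref{lem:conics}, $C=C_f$ belongs to $\ETC$, and $\theta=\theta_C$.

Let $s'$ be any section of $\theta$, and regard $s^2$, $ss'$, $s'^2\in H^0(\omega_\Gamma)$ as polynomials. The relation $(ss')^2=s^2\cdot s'^2$ has degree at most $2$ in $u$, so it holds in $\CC[T,V,u]$. Then the irreducible polynomial $u-f$ divides $ss'$, and $s'$ is a constant multiple of $s$. Hence $h^0(\theta_C)=1$, and $\theta_C$ determines $C$.

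\medskip
\textsl{Case 2: $\lambda=0$.} Now $s^2$ is a product of two linear forms in $T,V$. They are proportional, since a fiber meets $\Gamma$ with odd total multiplicity $3$. So $s^2=\ell^2$ for a linear form $\ell$. Sending $s$ to $\ell$ identifies $\nu^*\theta$ with $L_0$. Thus $\theta$ is obtained from $\theta_0$ by sign changes, and we must decide for which of them $\ell$ remains a section.

Let $p$ be a singular point at which the signs do not all agree. Factor $\Phi=\Phi_+\Phi_-$ near $p$ according to the signs. The condition at $p$ is that some element of $\calO_{S,p}$ is congruent to $\ell$ mod $\Phi_+$ and to $-\ell$ mod $\Phi_-$, that is,
\[
\ell\in(\Phi_+,\Phi_-).
\]
Suppose that this holds. Then the fiber $\ell=0$ passes through $p$. Its total intersection with $\Gamma$ is $3$, so it meets one factor, say $\Phi_+$, with multiplicity $1$. Hence $\mm_p=(\ell,\Phi_+)\subset(\Phi_+,\Phi_-)$, and $p$ is a node. Conversely, at a node $(\Phi_+,\Phi_-)=\mm_p$, and the condition just says that the fiber passes through $p$.

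A fiber contains at most one singular point. So the sections in Case~2 are those of $\theta_0$ and, up to scalars, exactly one section of each $\theta_p$.

\medskip
By Case~1, no theta characteristic has sections of both kinds. Therefore the $\theta_C$ differ from the $\theta_p$, and $h^0(\theta_p)=1$. Finally $h^0(\theta_0)=2$, and the remaining theta characteristics have no nonzero sections.
\end{proof}

\begin{lem}\label{lem:residue}
For $C\in\ETC$, we have $(C/Q)=1$ if and only if $\theta_C$ lies over $L_0$.
\end{lem}

\begin{proof}
The double plane branched along $C=C_f$ is $w^2=UV-f$. So $(C/Q)=1$ if and only if $(UV-f)/V^2=(u-f)/V^2$ is a square in $\CC(Q)=\CC(\Gamma)$. On the normalization, the divisor of this function is twice a divisor in the class of $\nu^*\theta_C\otimes L_0^{-1}$. The function is a square exactly when that class is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
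By Lemma~\ref{lem:sing}, the numbers $g,r,n,\sigma$ of the Introduction are those of $\Gamma$. By Lemmas~\ref{lem:key} and~\ref{lem:residue}, $\Gamma$ has $\sharp\ETC+n$ odd theta characteristics, and $\sharp\QRETC+n$ of them lie over $L_0$. Proposition~\ref{prop:parity} gives
\[
\sharp\ETC+n=2^{g+r-1}(2^g-\sigma).
\]
If $\sigma=0$, it also gives $\sharp\QRETC+n=2^{r-1}$. If $\sigma\ne0$, all theta characteristics over $L_0$ are even, like $\theta_0$, so $\QRETC$ is empty. If $(g,\sigma)$ were $(0,-1)$, all $2^r$ theta characteristics would be odd, but $\theta_0$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute in Theorem~\ref{thm:formula}. When $\Xi'$ contains $A_1$ or $A_5$, the entry is
\[
(2^{2g+r-1}-n,\ 2^{r-1}-n).
\]
For instance, No.~40 has $\Xi'=A_3+A_1$ and $(g,r,n)=(1,2,1)$, giving $(7,1)$. No.~50 has $\Xi'=3A_1$ and $(g,r,n)=(1,3,3)$, giving $(13,1)$.

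Otherwise $n=0$ and $\sharp\QRETC=0$. For $g\geq1$ we find:
\begin{center}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|ccc|cccc}\hline
$\Xi'$ & $A_2$ & $2A_2$ & $A_3$ & $A_4$ & $3A_2$ & $A_3+A_2$ & $A_4+A_2$ & $A_6$\\ \hline
$g$ & 3 & 2 & 2 & 2 & 1 & 1 & 1 & 1\\
$r$ & 0 & 0 & 1 & 0 & 0 & 1 & 0 & 0\\
$\sigma$ & $-1$ & 1 & $-1$ & $-1$ & $-1$ & 1 & 1 & 1\\ \hline
$\sharp\ETC$ & 36 & 6 & 20 & 10 & 3 & 2 & 1 & 1\\ \hline
\end{tabular}
\end{center}
For $g=0$ and $\sigma=1$ we get $\sharp\ETC=0$. The excluded value $(g,\sigma)=(0,-1)$ corresponds to $\Xi'=A_6+A_2$, $A_4+2A_2$ or $A_3+2A_2$. Each of these comes from one case in position $b$ and one in position $sb$, and these are the six cases marked $\times$.
\end{proof}

\begin{rem}
Although the count does not need it, all sixty cases are realized. Each of the $21$ collections $\Xi_Q$ is classically known to occur \cite[\S2.2]{namba}, and a general $x$ is in position $s$.

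For position $b$, apply Proposition~\ref{prop:parity} to $Q$ itself. Outside the three rows marked $\times$ in that column, $Q$ has an odd theta characteristic. The square of a section of it defines a line, which is even tangential to $Q$ by the argument of Case~1.

For position $sb$, put the double point $y$ at $[0,0,1]$ and write $Q$ as $f_2z^2+2f_3z+f_4=0$, where $f_i$ is a binary form of degree $i$. The blowing-up of $Q$ at $y$ is $w^2=h$, with $h=f_3^2-f_2f_4$, and its $A_j$ points are the roots of $h$ of multiplicity $j+1$. So the sextic $h$ has a simple root unless the blown-up curve has singularities $2A_2$, which happens only in the three cases marked $\times$. A simple root at which $f_2\ne0$ is a tangent line in position $sb$. If $f_2$ is a square, it cannot vanish at a simple root of $h$. If $y$ is a node, we may keep $h$, and hence $\Xi_Q$, while choosing a general $f_2$ and solving $f_3^2\equiv h \bmod f_2$.
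\end{rem}

\end{document}
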